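# Short Proofs of the Competitive Ratio and Optimal Smoothing Theorems for Online Conic Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Eghbali and Fazel bounded the worst case competitive ratio of two greedy algorithms for online concave maximization over a cone. Their main result is that, for a separable objective, the best smoothing to use in these algorithms solves a convex program. We give short, self-contained proofs with no added hypotheses. The competitive bounds come from one chain of inequalities. The smoothing theorem comes from one observation: where the running minimum of a feasible solution is constant, the slack in the constraint is concave. For objectives with a plateau, a single cutoff replaces the original approximation argument and preserves the ratio exactly. An appendix shows directly that no online algorithm beats the value of the program.

## 1 Introduction

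We study the online version of the problem

$$
\text{maximize}\quad \psi\Big(\sum_{t=1}^m A_tx_t\Big)\qquad\text{subject to}\quad x_t\in F_t,\quad t=1,\dots,m. \tag{1}
$$

The objective $\psi$ is concave and upper semi-continuous on a proper convex cone $K\subset\mathbb R^n$, and is normalized so that $\psi(0)=0$. Each $F_t$ is compact and convex, with $A_tF_t\subset K$. The pairs $(A_t,F_t)$ arrive one at a time, and $x_t$ must be fixed before the next arrival. An algorithm is judged by the worst case ratio of its value $P$ to the offline optimum $P^\star$.

Fractional versions of online matching [7] and adwords [9, 3] have this form. So does matching with concave returns, whose optimal ratio Devanur and Jain [4] characterized by a differential equation. Eghbali and Fazel [5] treated the general problem by running greedy algorithms on a smoothed objective $\psi_S$. They proved a competitive bound under a diminishing returns assumption. As their main contribution, they showed that for separable $\psi$ a convex program produces the best $\psi_S$.

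We reprove both parts.

- Section 2 proves the competitive bounds [5, Theorem 1], with and without smoothing. The primal-dual idea is the one in [5], but the duality gap lemma and the intermediate dual values are no longer needed.
- Section 3 proves the smoothing theorem [5, Lemma 2 and Theorem 2]. This is the long part of the original proof, and it is where our argument is different. The bound for the sequential algorithm [5, Theorem 3] follows in one line.

For optimality among all online algorithms, [5] refers to [4]. We prove this too, in Appendix A, which the other proofs do not use.

**Notation.** The dual cone is $K^*=\{y:\langle y,u\rangle\ge0\ \forall u\in K\}$, and $v\le_K u$ means $u-v\in K$. The concave conjugate is $\psi^*(y)=\inf_{v\in K}\{\langle y,v\rangle-\psi(v)\}$. The superdifferential $\partial\psi(u)$ consists of the $y$ with $\psi(v)\le\psi(u)+\langle y,v-u\rangle$ for all $v\in K$. The dual value of (1) is

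$$
D^\star=\inf_y\Big\{\sum_{t=1}^m\max_{x\in F_t}\langle y,A_tx\rangle-\psi^*(y)\Big\}.
$$

The definition of $\psi^*$ gives $D^\star\ge P^\star$.

### 1.1 Two greedy algorithms

Fix an upper semi-continuous concave function $\psi_S$ on $K$ with $\psi_S(0)=0$. The choice $\psi_S=\psi$ means no smoothing. Write $a_t=A_tx_t$ and $u_t=a_1+\dots+a_t$, with $u_0=0$. Both algorithms of [5] choose

$$
x_t\in\arg\max_{x\in F_t}\langle y_t,A_tx\rangle ,
$$

and they differ only in the price $y_t$.

- **Sequential update:** $y_t\in\partial\psi_S(u_{t-1})$. This also defines a price $y_{m+1}$.
- **Simultaneous update:** $y_t\in\partial\psi_S(u_t)$, so that $x_t$ and $y_t$ are found together as a saddle point.

When $\psi_S$ is differentiable, the prices are its gradients.

## 2 Competitive ratio bounds

We use the diminishing returns condition of [5].

**Assumption 1.** For $v\le_K u$ in $K$, some element of $\partial\psi_S(u)$ lies below every element of $\partial\psi_S(v)$ in the order $\le_{K^*}$.

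The case $v=u$ says that $\partial\psi_S(u)$ has a least element, which we call $g(u)$. The general case then says that $g(u)\le_{K^*}z$ whenever $z\in\partial\psi_S(v)$ and $v\le_K u$.

**Theorem 1.** *Let Assumption 1 hold. Suppose that the final point $u=u_m$ of either algorithm satisfies*

$$
\psi_S(u)-\psi^*(g(u))\le\beta\,\psi(u). \tag{2}
$$

*Then $\beta P\ge D^\star-\sum_t e_t$, where*

- *(a) $e_t=0$ for the simultaneous algorithm;*
- *(b) $e_t=\langle a_t,y_t-y_{t+1}\rangle$ for the sequential algorithm;*
- *(c) $e_t=\|a_t\|^2/(2\mu)$ may also be used for the sequential algorithm, if $\nabla\psi_S$ is $1/\mu$-Lipschitz from $\|\cdot\|$ to its dual norm.*

**Proof.** In each case $\langle y_t,a_t\rangle\le\psi_S(u_t)-\psi_S(u_{t-1})+e_t$. In (a) and (b) this is the supergradient inequality at $u_t$. In (c) it is the Lipschitz bound integrated along $[u_{t-1},u_t]$. Also $g(u)\le_{K^*}y_t$, because $y_t$ is a supergradient at a point below $u$. Therefore

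$$
D^\star+\psi^*(g(u))\ \le\ \sum_t\max_{x\in F_t}\langle g(u),A_tx\rangle\ \le\ \sum_t\langle y_t,a_t\rangle\ \le\ \psi_S(u)+\sum_te_t. \tag{3}
$$

Now apply (2). $\square$

### 2.1 Non-decreasing objectives

The bounds in [5] are written in terms of

$$
\alpha(u)=\sup\{\gamma:\ \psi_S(u)-\psi^*(y)\le(1-\gamma)\psi(u)\ \ \forall y\in\partial\psi_S(u)\},\qquad \bar\alpha=\inf_{u\in K}\alpha(u).
$$

Let $\psi$ be non-decreasing and not identically zero, so that $\psi\ge0$. For $y\in\partial\psi_S(u)$ we have $\psi_S(u)\ge\langle y,u\rangle\ge\psi^*(y)+\psi(u)$, so $\bar\alpha\le0$. If $\bar\alpha$ is finite, then (2) holds with $\beta=1-\bar\alpha$ by definition. Theorem 1 becomes

$$
P\ \ge\ \frac{1}{1-\bar\alpha}\Big(D^\star-\sum_te_t\Big).
$$

These are the three bounds of [5, Theorem 1] and their smoothed versions.

Without smoothing, $\langle y,u\rangle\ge\psi(2u)-\psi(u)\ge0$ for $y\in\partial\psi(u)$. Hence $\psi(u)-\psi^*(y)=2\psi(u)-\langle y,u\rangle\le2\psi(u)$. So $\bar\alpha\ge-1$, and the simultaneous algorithm has ratio at least $1/2$.

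### 2.2 Non-monotone objectives

Theorem 1 does not assume monotonicity. Whenever $P>0$, taking $\beta=1-\alpha(u_m)$ gives $P\ge D^\star/(1-\alpha(u_m))$ for the simultaneous algorithm. If $\psi_S=\psi$ and $0\in F_t$ for all $t$, then (3) also shows $P\ge\sum_t\langle y_t,a_t\rangle\ge0$. When $P=0$, $\alpha(u_m)$ is infinite and the bound is trivial.

## 3 Smoothing for separable objectives

### 3.1 Computing the optimal smoothing

For a separable objective on $\mathbb R^n_+$, condition (2) can be imposed one coordinate at a time. So let $\psi$ now be a non-decreasing concave function on $[0,\infty)$, with $\psi(0)=0$ and $\psi\not\equiv0$. Upper semi-continuity makes it continuous. Put

$$
H(p)=-\psi^*(p)=\sup_{v\ge0}\{\psi(v)-pv\}.
$$

The function $H$ is convex, non-increasing and non-negative, and it is infinite for $p<0$. We write $Y(u)=\int_0^uy$, and likewise $\bar Y$ and $Z$ for the integrals of $\bar y$ and $z$. The convex program of [5] is

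$$
\text{minimize}\quad\beta\qquad\text{subject to}\quad Y(u)+H(y(u))\le\beta\psi(u)\ \ \forall u\ge0,\qquad y\in C[0,\infty). \tag{4}
$$

Every feasible pair has $y\ge0$ and $0\le Y\le\beta\psi$, and hence $\beta\ge0$.

The constraint is (2) with $\psi_S=Y$. Two things stand between (4) and a usable smoothing: $Y$ need not be concave, and the horizon is infinite. The main theorem deals with both.

**Theorem 2.** *Let $(y,\beta)$ be feasible for (4), and let $\bar y(u)=\min_{s\le u}y(s)$.*

*(a) The pair $(\bar y,\beta)$ is feasible. In particular, requiring $Y$ to be concave does not change the value of (4).*

*(b) If $\psi=M$ on $[u',\infty)$, there is a feasible pair $(z,\beta)$ with $z$ non-increasing and $z(u')=0$. Moreover, (4) has the same feasible values of $\beta$ as the program on $[0,u']$ with the added constraint $y(u')=0$.*

*(c) Let $(y_i,\beta_i)$ be feasible for $\psi_i$, for $i=1,\dots,n$. For the objective $\sum_i\psi_i(u_i)$, the simultaneous algorithm with $\psi_S(u)=\sum_i\bar Y_i(u_i)$ achieves $P\ge D^\star/\max_i\beta_i$.*

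**Proof.** (a) The function $\bar y$ is continuous and non-increasing. Fix one of its values $p$, and let $I=\{\bar y=p\}$. This is a closed interval, possibly a single point. Since $\bar Y$ is affine on $I$, the slack

$$
r=\beta\psi-\bar Y-H(p)
$$

is concave on $I$. We must show that $r\ge0$ there.

If $y(s)>\bar y(s)$, then $s>0$ and $\bar y$ is constant near $s$. So $y=p$ at each finite endpoint of $I$. As $\bar Y\le Y$, feasibility of $y$ gives $H(p)<\infty$ and $r\ge0$ at these endpoints. For bounded $I$, concavity finishes the proof.

If $I$ is a half-line, note that $r\ge-H(p)$, because $\bar Y\le Y\le\beta\psi$. A concave function that is bounded below on a right half-line is non-decreasing. So again $r\ge0$.

(b) By (a) we may assume that $y$ is non-increasing. Since $Y\le\beta M$, we have $y(s)\to0$. Since $H(y(s))\ge M-u'y(s)$, letting $s\to\infty$ in the constraint gives

$$
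Y(\infty)+M\le\beta M .
$$

If $y(u')=0$, take $z=y$. Otherwise $Y(u')<Y(\infty)$, so by continuity of $\psi$ there is $w\in[0,u')$ with $Y(u')+M\le\beta\psi(w)$. Set

$$
z(s)=y(s)\,\min\Big\{1,\ \frac{(u'-s)_+}{u'-w}\Big\}.
$$

On $[0,w]$ nothing has changed. For $s\ge w$, using $H(z(s))\le H(0)=M$,

$$
Z(s)+H(z(s))\le Y(u')+M\le\beta\psi(w)\le\beta\psi(s).
$$

Thus $(z,\beta)$ is feasible, and its restriction is feasible for the program on $[0,u']$. Conversely, extend a feasible function of that program by zero. Both sides of the constraint are then constant on $[u',\infty)$, so the extension is feasible for (4).

(c) The function $\psi_S$ is concave. Its least supergradient is $g(u)=(\bar y_i(u_i))_i$, which reverses order, so Assumption 1 holds. Adding the $n$ constraints given by (a) yields (2) with $\beta=\max_i\beta_i$. Apply Theorem 1. $\square$

Let $\beta^\star$ be the value of (4). The constraint at $u=0$ forces $y(0)\ge\psi'(0)$, so the program is infeasible unless the right derivative $\psi'(0)$ is finite. When it is finite, $1/\beta^\star$ is the optimal competitive ratio. We call an instance a *matching instance* if every $A_t$ is diagonal and non-negative and $F_t=\{x\ge0:\mathbf 1^Tx\le1\}$.

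**Theorem 3.** *Let $\psi'(0)<\infty$ and $\beta>0$. Suppose an online algorithm, possibly randomized, achieves $\beta\,\mathbb E[P]\ge P^\star$ for every $n$ and every matching instance with objective $\sum_{i=1}^n\psi(u_i)$. Then $\beta\ge\beta^\star$.*

The proof is in Appendix A.

**Adwords.** For $\psi(u)=\min\{u,1\}$ we have $H(p)=(1-p)_+$ for $p\ge0$. The function $y(u)=(e-e^u)_+/(e-1)$ meets the constraint with equality for $\beta=e/(e-1)$. Theorem 2(c) then gives the ratio $1-1/e$.

### 3.2 Bounds for the sequential algorithm

Return to the setting of Section 2.1. Let $\psi_S$ be differentiable, and suppose that $A_tF_t\le_Kc$ for all $t$. Let $\kappa$ be the least constant with $\langle c,\nabla\psi_S(0)-\nabla\psi_S(u)\rangle\le\kappa\psi(u)$ on $K$. Since $y_t-y_{t+1}\in K^*$, the errors in Theorem 1(b) satisfy

$$
\sum_te_t\le\sum_t\langle c,y_t-y_{t+1}\rangle=\langle c,y_1-y_{m+1}\rangle\le\kappa P .
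$$

Hence $P\ge D^\star/(1-\bar\alpha+\kappa)$, which is [5, Theorem 3].

The corresponding scalar design problem in [5] replaces $H(p)$ in (4) by $H(p)+c(\psi'(0)-p)$, with $c>0$. If we require $y\le\psi'(0)$, this term is non-negative at every $p=y(s)$, and the proof of Theorem 2(a) applies unchanged. Some such requirement is needed, since otherwise $y(u)=\psi'(0)e^{u/c}$ is feasible with $\beta=0$.

## 4 Discussion and related work

**The original proofs.** The algorithms, program (4) and the use of the running minimum are all due to [5]. Their proof that the running minimum is feasible studies the quotient $(\bar Y+H(\bar y))/\psi$. It enumerates the components of $\{y\ne\bar y\}$, splits each where $\psi'$ crosses $\bar y$, and applies a mediant inequality on the pieces. An unbounded component needs two further limit computations, one for bounded $\psi$ and one for unbounded $\psi$. We use the difference in place of the quotient, and its concavity covers all these cases. Flattening a function on intervals to make it monotone is reminiscent of Myerson's ironing [10].

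For plateaus, [5] passes through a discontinuous solution and a double sequence of continuous approximations. Our cutoff is feasible for the same $\beta$, so no approximation is needed.

**Primal-dual analyses.** The chain (3) condenses the argument of [5], which belongs to the line of [3, 4], and we claim no new idea for it. The treatment of the positive semidefinite cone in [6] keeps the original duality gap lemmas. Patton [11] calls a surrogate satisfying (2) *balanced*. He constructs one with ratio $1-1/e$ for every monotone concave diminishing returns objective on the orthant. Kesselheim, Molinaro, Patton and Singla [8] obtain $1-1/e$ for concave returns by a minimax argument. These two results give a universal constant, whereas (4) gives the best constant for a particular $\psi$.

**Hard instances.** The optimal ratio for a given $\psi$ was first determined in [4]. Appendix A uses the triangular instances of [7], with item sizes that vary. Banerjee, Deo-Campo Vuong and Kleinberg [1] show that such instances are exactly the worst case in a restricted allocation model, and the harmonic sums in (5) appear in their formula for the ratio. We pass from these instances to (4) by dynamic programming [2], without solving a differential equation.

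## Appendix

### A Proof of Theorem 3

Let $\mathcal F$ be the set of non-negative step functions on $[0,\infty)$ with finitely many steps and bounded support. For $f\in\mathcal F$ put $W_f(t)=\int_0^tf$.

**Step 1: triangular instances.** Fix $v_1,\dots,v_n\ge0$ and draw a uniformly random permutation $\pi$ of the $n$ coordinates. Items arrive in the order $k=n,\dots,1$. The diagonal matrix of item $k$ has entry $v_k$ at $\pi(1),\dots,\pi(k)$ and zero elsewhere. Giving item $k$ to $\pi(k)$ shows that $P^\star\ge\sum_k\psi(v_k)$.

The data up to item $k$ do not depend on the order of $\pi(1),\dots,\pi(k)$. So each of these coordinates receives at most $v_k/k$ from item $k$ in expectation. Jensen's inequality and monotonicity of $\psi$ give

$$
\frac1n\sum_{k=1}^n\psi(v_k)\ \le\ \frac\beta n\sum_{j=1}^n\psi\Big(\sum_{k=j}^n\frac{v_k}{k}\Big). \tag{5}
$$

Take $v_k=f(\log(n/k))$ with $f\in\mathcal F$. The inner sums are Riemann sums of the bounded, piecewise continuous function $\rho\mapsto f(\log(1/\rho))/\rho$ on $(0,1]$. They therefore equal $W_f(\log(n/j))+o(1)$, uniformly in $j$. Letting $n\to\infty$ and substituting $\rho=e^{-t}$, we obtain

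$$
\int_0^\infty e^{-t}\big[\beta\psi(W_f(t))-\psi(f(t))\big]\,dt\ \ge\ 0\qquad\text{for all } f\in\mathcal F. \tag{6}
$$

**Step 2: the value function.** For $u\ge0$ define

$$
S(u)=\inf_{f\in\mathcal F}\int_0^\infty e^{-t}\big[\beta\psi(u+W_f(t))-\psi(f(t))\big]\,dt .
$$

As an infimum of concave non-decreasing functions, $S$ is concave and non-decreasing. Inequality (6) and the choice $f=0$ give $0\le S\le\beta\psi$. So $S(0)=0$, $S$ is continuous, and its right derivative $S'$ is finite, non-increasing and right-continuous on $[0,\infty)$.

Restricting the infimum to functions equal to a constant $v\ge0$ on $[0,h)$ gives

$$
S(u)\le\int_0^he^{-t}\big[\beta\psi(u+tv)-\psi(v)\big]\,dt+e^{-h}S(u+hv).
$$

The two sides agree at $h=0$, so the right side has non-negative right derivative there. That is, $\beta\psi(u)-\psi(v)-S(u)+vS'(u)\ge0$. Since $v\ge0$ is arbitrary,

$$
S(u)+H(S'(u))\le\beta\psi(u). \tag{7}
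$$

**Step 3: a continuous solution.** For $\lambda>1$, put $y(0)=S'(0)$ and

$$
y(u)=\frac{S(\lambda u)-S(u)}{(\lambda-1)u}\qquad(u>0).
$$

Concavity gives $S'(\lambda u)\le y(u)\le S'(u)$. Hence $y$ is continuous, including at $0$, and $Y(u)\le S(u)\le S(\lambda u)$. As $H$ is non-increasing, (7) and the concavity of $\psi$ yield

$$
Y(u)+H(y(u))\le S(\lambda u)+H(S'(\lambda u))\le\beta\psi(\lambda u)\le\lambda\beta\,\psi(u).
$$

So $(y,\lambda\beta)$ is feasible for (4) for every $\lambda>1$, and $\beta^\star\le\beta$. $\square$
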